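\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dnu}{\partial_\nu}
\newcommand{\dM}{\partial\mathcal M}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic decay with a dynamic boundary condition]
{Logarithmic Decay for Waves with a Dynamic Boundary Condition:
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the wave equation on a compact Riemannian manifold, with a dynamic
boundary condition and a damping localized in an arbitrary open part of the
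boundary. Buffe, Gonzalez Martinez, Le Rousseau, and Robbiano proved by
microlocal methods that the resolvent grows at most like $e^{K\sigma^2}$, and
deduced a logarithmic decay of the energy. We give a short proof of their
theorem. It combines $H^2$ elliptic regularity with one Carleman estimate,
which follows from the divergence theorem and involves no boundary condition.
The damping coefficient need only be bounded. Interior damping is covered by
the same argument.
\end{abstract}

\maketitle

\section{Introduction}

When the boundary of a vibrating body carries a mass of its own, the wave
equation $\partial_t^2u-\Delta u=0$ is coupled to Newton's law at the boundary,
$\partial_t^2u+\dnu u=0$; see \cite{Goldstein}. At time frequency $\sigma$ this
law reads $\dnu u=\sigma^2u$. It allows waves that live in a boundary layer of
width $\sigma^{-2}$, and a distant damping has very little effect on them. The
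worst-case decay rate of the energy was determined by Buffe, Gonzalez Martinez,
Le Rousseau, and Robbiano \cite{BGLR}. The purpose of this note is to prove
their theorem by elementary means.

\subsection{Setting and functional framework}
Let $(\M,g)$ be a smooth, compact, connected Riemannian manifold of dimension
$d\geq1$. Its boundary is the disjoint union of $\Gamma_0$ and $\Gamma_1$, each
a nonempty union of components of $\dM$. Given $\alpha\in L^\infty(\Gamma_1)$
with $\alpha\geq0$, consider
\begin{equation}\label{eq:wave}
\begin{cases}
\partial_t^2u-\Delta u=0 & \text{in } \M\times(0,+\infty),\\
\partial_t^2u+\dnu u+\alpha\,\partial_tu=0
  & \text{on } \Gamma_1\times(0,+\infty),\\
u=0 & \text{on } \Gamma_0\times(0,+\infty),
\end{cases}
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator and $\nu$ the outward unit
normal. Set
\[
V=\{u\in H^1(\M);\ u_{|\Gamma_0}=0\},\qquad
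(u,\phi)_V=\int_\M\nabla u\cdot\nabla\bar\phi,\qquad
\HH=V\times L^2(\M)\times L^2(\Gamma_1).
\]
By the Poincar\'e inequality, $\|\cdot\|_V$ is equivalent to the $H^1$-norm.
For $W=(u,\partial_tu,\partial_tu_{|\Gamma_1})$, System~\eqref{eq:wave} takes
the form $W'=AW$, with
\begin{gather*}
A(u,v,w)=\big(v,\ \Delta u,\ -\dnu u_{|\Gamma_1}-\alpha w\big),\\
D(A)=\big\{(u,v,w)\in\HH;\ v\in V,\ w=v_{|\Gamma_1},\
\Delta u\in L^2(\M),\ \dnu u_{|\Gamma_1}\in L^2(\Gamma_1)\big\}.
\end{gather*}
The normal derivative is defined by the Green formula
\begin{equation}\label{eq:green}
(u,\phi)_V=-(\Delta u,\phi)_{L^2(\M)}+(\dnu u,\phi)_{L^2(\Gamma_1)},
\qquad\phi\in V.
\end{equation}
The choice $\phi=v$ gives
\begin{equation}\label{eq:dissipation}
\re(AU,U)_\HH=-\int_{\Gamma_1}\alpha|v|^2,\qquad U=(u,v,w)\in D(A).
\end{equation}
The operator $A$ has a bounded inverse and generates a contraction semigroup;
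see Appendix~\ref{app:wp}. The energy of $W(t)=e^{tA}W_0$ is
$\mathcal E(W)(t)=\frac12\|W(t)\|_\HH^2$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose $\alpha\geq\delta>0$ almost everywhere on a nonempty open set
$\Gamma\subset\Gamma_1$. For every integer $k\geq1$ there is $C>0$ such that
\[
\mathcal E(W)(t)\leq\frac{C}{(\log(2+t))^k}\,\|A^kW_0\|_\HH^2,
\qquad t\geq0,\quad W_0\in D(A^k).
\]
\end{theorem}

This contains \cite[Theorem~1.2]{BGLR}, where $\alpha$ is smooth and positive
on an open set, hence bounded below on a smaller one. (Connectedness is
implicit there: an undamped component of $\M$ would conserve energy.) As in
\cite{BGLR}, the theorem is deduced from a bound on the imaginary axis.

\begin{proposition}[resolvent estimate]\label{prop:resolvent}
With $\alpha$ as in Theorem~\ref{thm:main}, the spectrum of $A$ does not meet
$i\R$ and, for some $K>0$,
\[
\|(i\sigma-A)^{-1}\|_{\mathcal L(\HH)}\leq Ke^{K\sigma^2},\qquad\sigma\in\R.
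\]
\end{proposition}

The idea of the proof is the following. Take a Carleman weight that vanishes
on the unobserved part of $\dM$. The Carleman estimate with large parameter
$\tau$ then controls
$\tau\big(\|y\|_{L^2(\M)}+\|y\|_{L^2(\dM)}\big)$ for an arbitrary function $y$,
up to the error $\|\nabla y\|_{L^2(\dM)}$, and \emph{this error carries no
exponential factor}. For a quasi-mode of frequency $\sigma$, elliptic
regularity gives
\begin{equation}\label{eq:idea}
\|\nabla y\|_{L^2(\dM)}\leq
C\sigma^2\big(\|y\|_{L^2(\M)}+\|y\|_{L^2(\dM)}\big).
\end{equation}
The error is therefore absorbed once $\tau$ is a large multiple of $\sigma^2$,
and this is the sharp exponent.

\subsection{Background}
Logarithmic decay without any geometric condition goes back to Lebeau
\cite{Lebeau} and Lebeau and Robbiano \cite{LR}. Buffe \cite{Buffe} treated
dynamic boundary conditions that include a tangential Laplacian.

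For System~\eqref{eq:wave}, the only earlier proof we know of is that of
\cite{BGLR}. There, local Carleman estimates for the Neumann problem are
derived with a tangential pseudo-differential calculus, a factorization of the
symbol, and G{\aa}rding inequalities in two microlocal regimes. These estimates
are patched, shifted in the Sobolev scale, adapted to the dynamic condition,
and turned into interpolation inequalities that are propagated through $\M$.
None of these steps is needed here. We keep from \cite{BGLR} the functional
framework and the final use of the theorem of Batty and Duyckaerts \cite{BD}.

The ingredients of our Carleman estimate are classical, and we claim no novelty
for it. The weight is that of Fursikov and Imanuvilov \cite{FI}, convexified as
in H\"ormander \cite[Chapter~8]{Hormander}. Fu \cite{Fu} approached logarithmic
decay for the condition $\dnu u+\alpha\partial_tu=0$ through a global weight
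and a pointwise identity. Nearly the same identity as ours is found in Fu, Liu,
and Zhang \cite[Lemma~3.2]{FLZ}. Closest to our absorption argument is the work
of Choulli and Takase \cite{CT} on an elliptic inverse problem. Their weight
vanishes on an inaccessible part of the boundary, where the gradient term is
absorbed thanks to an a priori assumption on the unknown trace. The
contribution of this note is to observe that quasi-modes of \eqref{eq:wave},
once regularized, satisfy such an assumption in the form \eqref{eq:idea}, and
that this suffices for the sharp estimate.

\subsection{Outline}
The Carleman estimate is proved in Section~\ref{sec:carleman}.
Section~\ref{sec:resolvent} completes the proofs of
Proposition~\ref{prop:resolvent} and Theorem~\ref{thm:main}.
Sections~\ref{sec:interior} and~\ref{sec:optimality} are short complements on
interior damping and on the sharpness of the exponent.

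\subsection{Notation and standard inequalities}
The norm of $L^2(\M)$ is written $\|\cdot\|$, and that of $L^2(\Sigma)$ is
written $|\cdot|_\Sigma$ if $\Sigma$ is part of a boundary. A dot stands for
the metric, and $\nabla y$ is always the full gradient, even at the boundary.
Constants $c,C>0$, and those implicit in $\lesssim$, depend neither on
$\sigma$ and $\tau$ nor on the functions being estimated.

We use the following textbook facts; see \cite[Chapters~4 and~5]{Taylor}. The
trace map is bounded from $H^j(\M)$ to $H^{j-1/2}(\dM)$ for $j=1,2$, and
\begin{align}
|\nabla y|_{\dM}^2&\lesssim\|y\|_{H^1(\M)}\|y\|_{H^2(\M)},\label{eq:trace}\\
\|h\|_{H^1(\dM)}&\lesssim|h|_{\dM}^{1/3}\,\|h\|_{H^{3/2}(\dM)}^{2/3}.
\label{eq:interpolation}
\end{align}
(For \eqref{eq:trace}, integrate $\dive(|\nabla y|^2Z)$, with $Z$ a smooth
extension of $\nu$.) Since $\Gamma_0$ and $\Gamma_1$ are disjoint and closed,
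the $H^2$ regularity for the Dirichlet and Neumann problems gives, for
$y\in V$,
\begin{equation}\label{eq:regularity}
\|y\|_{H^2(\M)}\lesssim\|\Delta y\|+\|\dnu y\|_{H^{1/2}(\Gamma_1)}
\end{equation}
whenever the right-hand side is finite.

\section{A Carleman estimate without boundary condition}\label{sec:carleman}

In this section, $\gamma$ is any nonempty open subset of $\dM$. The splitting
of $\dM$ into $\Gamma_0$ and $\Gamma_1$ plays no role.

\begin{proposition}\label{prop:carleman}
There exist $C>0$ and $\tau_*\geq1$ such that
\begin{equation}\label{eq:carleman}
\tau^2\big(\|y\|^2+|y|_{\dM}^2\big)\leq C|\nabla y|_{\dM}^2
+e^{C\tau}\big(\|(\Delta+\sigma^2)y\|^2+|y|_\gamma^2+|\nabla y|_\gamma^2\big)
\end{equation}
for all $\sigma\in\R$, $\tau\geq\max(\tau_*,\sigma^2)$, and $y\in H^2(\M)$.
\end{proposition}

\subsection{The weight function}

\begin{lemma}[Fursikov--Imanuvilov weight]\label{lem:weight}
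There is a smooth function $\psi\geq0$ on $\M$, without critical points, such
that $\psi=0$ and $\dnu\psi<0$ on $\dM\setminus\gamma$.
\end{lemma}

\begin{proof}
If $d=1$, take the distance to one endpoint, the other one being in $\gamma$.
Suppose $d\geq2$, and identify a collar of the boundary with $\dM\times[0,1)$.
Pick a nonzero $\chi\in C_c^\infty(\gamma)$ with $0\leq\chi\leq1$, and
$\theta\in C_c^\infty([0,1))$ with $\theta(0)>0$ and $|\theta'|<1$. Set
\[
\Phi(x',s)=\big(x',\,s+\chi(x')\theta(s)\big)
\]
in the collar, and let $\Phi$ be the identity elsewhere. The smooth map
$\Phi:\M\to\M$ has an invertible differential everywhere and fixes each point
of $\dM\setminus\gamma$. Its range misses the nonempty open set
$O=\{0<s<\chi(x')\theta(0)\}$.

There is a Morse function $\psi_0\geq0$ on $\M$ that vanishes on $\dM$ and has
finitely many critical points, all interior \cite[Theorem~2.5]{Milnor}. In a
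connected manifold of dimension at least two, any $n$ distinct points can be
sent to any other $n$ distinct points by a compactly supported diffeomorphism
\cite{MV}. Composing $\psi_0$ with such a diffeomorphism of the interior of
$\M$, we may assume that its critical points lie in $O$. Then
$\psi=\psi_0\circ\Phi\geq0$ has no critical point and vanishes on
$\dM\setminus\gamma$. Each point of that set is a minimum of $\psi$, so
$\dnu\psi=-|\nabla\psi|<0$ there.
\end{proof}

Denote Hessians by a double prime. Fix $\lambda\geq1$ such that
$\lambda|\nabla\psi|^2\geq1+2|\psi''|$ on $\M$, and set
\[
\varphi=e^{\lambda\psi}-1,\qquad X=\nabla\varphi,\qquad
\mu=\lambda^2e^{\lambda\psi}|\nabla\psi|^2,\qquad q=\Delta\varphi+\mu.
\]
By compactness,
\begin{equation}\label{eq:weight}
\varphi\geq0\ \text{ and }\ |X|\geq c\ \text{ on }\M,\qquad
\varphi=0\ \text{ and }\ X\cdot\nu\leq-c\ \text{ on }\dM\setminus\gamma.
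\end{equation}
One has $\varphi''=\lambda e^{\lambda\psi}(\lambda\,d\psi\otimes d\psi+\psi'')$,
and $X$ is parallel to $\nabla\psi$. The choice of $\lambda$ thus gives, for
every tangent vector $\xi$,
\begin{equation}\label{eq:convexity}
2\varphi''(\xi,\xi)+\mu|\xi|^2\geq|\xi|^2,\qquad
2\varphi''(X,X)-\mu|X|^2\geq|X|^2.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:carleman}}
By density, and by separating real and imaginary parts, assume that $y$ is
smooth and real. Set $f=(\Delta+\sigma^2)y$, $z=e^{\tau\varphi}y$, and
\[
S=\Delta z+\tau^2|X|^2z,\qquad T=2X\cdot\nabla z+qz,\qquad
J=T\,\nabla z+\big(\tau^2|X|^2z^2-|\nabla z|^2\big)X.
\]

\smallskip\noindent\emph{In the interior.}
Expanding $\Delta(e^{-\tau\varphi}z)$ gives
$S-\tau T=e^{\tau\varphi}f-(\tau\mu+\sigma^2)z$. As
$\tau\geq\max(1,\sigma^2)$,
\begin{equation}\label{eq:square}
-ST\leq\frac{(S-\tau T)^2}{4\tau}\leq e^{2\tau\varphi}f^2+C\tau z^2.
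\end{equation}
The product rule yields
\begin{align*}
\dive(T\,\nabla z)&=T\Delta z+2\varphi''(\nabla z,\nabla z)
 +X\cdot\nabla|\nabla z|^2+q|\nabla z|^2+z\,\nabla q\cdot\nabla z,\\
\dive(|\nabla z|^2X)&=X\cdot\nabla|\nabla z|^2+(q-\mu)|\nabla z|^2,\\
\dive(|X|^2z^2X)&=|X|^2zT+\big(2\varphi''(X,X)-\mu|X|^2\big)z^2.
\end{align*}
Combining these three lines and using \eqref{eq:convexity}, one finds
\begin{align*}
\dive J-ST&=2\varphi''(\nabla z,\nabla z)+\mu|\nabla z|^2
 +\tau^2\big(2\varphi''(X,X)-\mu|X|^2\big)z^2+z\,\nabla q\cdot\nabla z\\
&\geq\big(\tau^2|X|^2-\tfrac14|\nabla q|^2\big)z^2.
\end{align*}
With \eqref{eq:square} and \eqref{eq:weight}, for $\tau_*$ large, this gives
\begin{equation}\label{eq:pointwise}
c\tau^2y^2\leq c\tau^2z^2\leq\dive J+e^{2\tau\varphi}f^2\qquad\text{on }\M.
\end{equation}

\smallskip\noindent\emph{At the boundary.}
Since $\nabla z=e^{\tau\varphi}(\nabla y+\tau yX)$,
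\begin{align*}
e^{-2\tau\varphi}J
&=\big(2X\cdot\nabla y+(2\tau|X|^2+q)y\big)(\nabla y+\tau yX)
 -\big(|\nabla y|^2+2\tau y\,X\cdot\nabla y\big)X\\
&=2\tau^2|X|^2y^2X+O\big(\tau y^2+\tau|y||\nabla y|+|\nabla y|^2\big).
\end{align*}
On $\dM\setminus\gamma$, use \eqref{eq:weight} and the Young inequality. On
$\gamma$, bound every term by its modulus. For $\tau_*$ large, the result is
\[
J\cdot\nu+c\tau^2y^2\leq
\begin{cases}
C|\nabla y|^2&\text{on }\dM\setminus\gamma,\\
e^{C\tau}\big(y^2+|\nabla y|^2\big)&\text{on }\gamma.
\end{cases}
\]
Integrating \eqref{eq:pointwise} over $\M$ and applying the divergence theorem
gives \eqref{eq:carleman}.\qed

\section{Resolvent estimate and energy decay}\label{sec:resolvent}

\subsection{Proof of Proposition~\ref{prop:resolvent}}\label{sec:proof}
Since $A^{-1}$ is bounded, the resolvent exists and is uniformly bounded for
$|\sigma|\leq\sigma_0$, for some $\sigma_0>0$. Suppose from now on that
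$|\sigma|\geq\sigma_0$, so that $1\lesssim|\sigma|$. It suffices to prove that
\begin{equation}\label{eq:apriori}
\|(i\sigma-A)U\|_\HH\geq\kappa\|U\|_\HH,\qquad U\in D(A),
\qquad\text{with }\kappa=ce^{-C\sigma^2}.
\end{equation}
Indeed, $i\sigma+\kappa/3-A$ is invertible because $e^{tA}$ is a contraction
semigroup. By \eqref{eq:apriori} its inverse has norm at most $3/(2\kappa)$, so
a Neumann series inverts $i\sigma-A$. The norm of $(i\sigma-A)^{-1}$ is then at
most $1/\kappa$.

Let $U=(u,v,w)\in D(A)$ with $\|U\|_\HH=1$. Set
$F=(f_0,f_1,f_2)=(i\sigma-A)U$ and $\eps=\|F\|_\HH^{1/2}$. One may assume
$\eps\leq1$. The equation reads
\[
v=i\sigma u-f_0,\qquad \Delta u=i\sigma v-f_1\ \text{ in }\M,\qquad
\dnu u=-i\sigma v-\alpha v+f_2\ \text{ on }\Gamma_1.
\]
By \eqref{eq:dissipation},
$\int_{\Gamma_1}\alpha|v|^2=\re(F,U)_\HH\leq\eps^2$. Hence
\begin{equation}\label{eq:damping}
|\alpha v|_{\Gamma_1}+|v|_\Gamma\lesssim\eps.
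\end{equation}

\medskip\noindent\textbf{Step 1: regularization.}
Drop the small terms from the equation: let $y\in V$ be the variational
solution of
\[
\Delta y=i\sigma v\ \text{ in }\M,\qquad
\dnu y=-i\sigma v\ \text{ on }\Gamma_1.
\]
By \eqref{eq:green},
$(u-y,\phi)_V=(f_1,\phi)_{L^2(\M)}+(f_2-\alpha v,\phi)_{L^2(\Gamma_1)}$ for
$\phi\in V$. Taking $\phi=u-y$, and then using
$v-i\sigma y=i\sigma(u-y)-f_0$, one obtains
\begin{equation}\label{eq:close}
\|u-y\|_V\lesssim\eps,\qquad\|v-i\sigma y\|_V\lesssim|\sigma|\eps.
\end{equation}
In particular $\|y\|_V\lesssim1$. Since $\|v\|_V\lesssim|\sigma|$, estimates
\eqref{eq:regularity} and \eqref{eq:trace} give
\begin{equation}\label{eq:H2}
\|y\|_{H^2(\M)}\lesssim|\sigma|\,\|v\|_V\lesssim\sigma^2,\qquad
|\nabla y|_{\dM}^2\lesssim\sigma^2.
\end{equation}

\medskip\noindent\textbf{Step 2: a lower bound for $y$.}
Set $N=|\sigma|\big(\|y\|+|y|_{\dM}\big)$. As $\|v\|\leq1$ and
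$|v|_{\Gamma_1}\leq1$, the Green formula gives
\[
\|y\|_V^2=-i\sigma\big((v,y)_{L^2(\M)}+(v,y)_{L^2(\Gamma_1)}\big)\leq N.
\]
With \eqref{eq:close}, for some constant $C_0$,
\[
1\leq\|u\|_V+\|v\|+|v|_{\Gamma_1}\leq N^{1/2}+N+C_0|\sigma|\eps.
\]
If $C_0|\sigma|\eps\geq1/2$, then \eqref{eq:apriori} holds. We may thus assume
the contrary. Then $N\geq1/9$, so that
\begin{equation}\label{eq:lower}
\|y\|^2+|y|_{\dM}^2\gtrsim\sigma^{-2}.
\end{equation}
Together, \eqref{eq:H2} and \eqref{eq:lower} give the bound \eqref{eq:idea} of
the introduction.

\medskip\noindent\textbf{Step 3: the observed terms are small.}
Since $(\Delta+\sigma^2)y=i\sigma(v-i\sigma y)$, estimates \eqref{eq:damping}
and \eqref{eq:close} yield
\[
\|(\Delta+\sigma^2)y\|\lesssim\sigma^2\eps,\qquad
|y|_\Gamma\lesssim\eps,\qquad
|\dnu y|_\Gamma=|\sigma|\,|v|_\Gamma\lesssim|\sigma|\eps.
\]
Fix $\zeta\in C_c^\infty(\Gamma)$ equal to $1$ on a nonempty open set $\gamma$.
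By \eqref{eq:interpolation} and \eqref{eq:H2},
\[
\|\zeta y\|_{H^1(\dM)}\lesssim|y|_\Gamma^{1/3}\,\|y\|_{H^2(\M)}^{2/3}
\lesssim|\sigma|^{4/3}\eps^{1/3},
\]
which bounds the tangential gradient of $y$ on $\gamma$. Altogether,
\begin{equation}\label{eq:small}
\|(\Delta+\sigma^2)y\|^2+|y|_\gamma^2+|\nabla y|_\gamma^2
\lesssim\sigma^4\eps^{2/3}.
\end{equation}

\medskip\noindent\textbf{Step 4: absorption.}
Insert \eqref{eq:H2}, \eqref{eq:lower}, and \eqref{eq:small} in the Carleman
estimate \eqref{eq:carleman}. For some constant $C_1$,
\begin{equation}\label{eq:final}
\tau^2\sigma^{-2}\leq C_1\sigma^2+C_1e^{C\tau}\sigma^4\eps^{2/3},
\qquad\tau\geq\max(\tau_*,\sigma^2).
\end{equation}
Choose $\tau=L\sigma^2$ with
$L=\max\big(1,\tau_*\sigma_0^{-2},\sqrt{2C_1}\big)$. The left-hand side is then
at least $2C_1\sigma^2$, so $1\leq\sigma^2e^{CL\sigma^2}\eps^{2/3}$. Therefore
$\|F\|_\HH=\eps^2\geq\sigma^{-6}e^{-3CL\sigma^2}$, which proves
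\eqref{eq:apriori}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
The theorem of Batty and Duyckaerts \cite{BD}, in the form recalled in
\cite[Theorem~1.2]{BT}, is the following. Suppose $A$ generates a bounded
$C_0$-semigroup on a Banach space and has no spectrum on $i\R$. Set
\[
R(\eta)=\max_{|\sigma|\leq\eta}\|(i\sigma-A)^{-1}\|,\qquad
R_{\log}(\eta)=R(\eta)\big(\log(1+R(\eta))+\log(1+\eta)\big).
\]
Then, in operator norm, $\|e^{tA}A^{-1}\|\leq C/R_{\log}^{-1}(t/C)$ for some
$C>0$ and all large $t$.

By Proposition~\ref{prop:resolvent}, $R_{\log}(\eta)\leq Ce^{C\eta^2}$. Thus
$\|e^{tA}A^{-1}\|_{\mathcal L(\HH)}\lesssim(\log(2+t))^{-1/2}$ for large $t$,
and then for all $t\geq0$ since the semigroup is bounded. The identity
$e^{tA}W_0=(e^{tA/k}A^{-1})^kA^kW_0$ concludes the proof.\qed

\section{Interior damping}\label{sec:interior}

Given $a\in L^\infty(\M)$ with $a\geq0$, define on the domain $D(A)$
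\[
A_{int}(u,v,w)=\big(v,\ \Delta u-av,\ -\dnu u_{|\Gamma_1}\big).
\]
For continuous $a$, the next result is \cite[Theorem~5.1]{BGLR}.

\begin{theorem}
Suppose $a\geq\delta>0$ almost everywhere on a nonempty open set
$\omega\subset\M$. Then the conclusions of Theorem~\ref{thm:main} and
Proposition~\ref{prop:resolvent} hold for $A_{int}$.
\end{theorem}

\begin{proof}
Follow Section~\ref{sec:proof}. Estimate \eqref{eq:damping} becomes
$\|av\|+\|v\|_{L^2(\omega)}\lesssim\eps$. Steps 1 and 2 hold with the same
definition of $y$, the pair $(f_1,f_2-\alpha v)$ being replaced by
$(f_1-av,f_2)$. As before, $\|(\Delta+\sigma^2)y\|\lesssim\sigma^2\eps$.

Fix a small open ball $B$ with $\overline B\subset\omega\setminus\dM$. By
\eqref{eq:close}, $\|y\|_{L^2(B)}\lesssim\eps$. The trace inequalities in $B$
and interpolation give
\[
|y|_{\partial B}^2+|\nabla y|_{\partial B}^2
\lesssim\|y\|_{H^1(B)}\|y\|_{H^2(B)}
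\lesssim\|y\|_{L^2(B)}^{1/2}\|y\|_{H^2(B)}^{3/2}
\lesssim|\sigma|^3\eps^{1/2}.
\]
Apply Proposition~\ref{prop:carleman} on $\M\setminus B$ (on each of its two
components if $d=1$) with $\gamma=\partial B$, and add
$\tau^2\|y\|_{L^2(B)}^2\lesssim\tau^2\eps^2$. This yields \eqref{eq:final} with
$\eps^{1/2}$ in place of $\eps^{2/3}$, and one concludes in the same way.
\end{proof}

\section{Optimality}\label{sec:optimality}

The absorption in Step 4 loses nothing in the exponent. This is seen on the
boundary-layer quasi-modes of \cite[Section~6]{BGLR}, which we recall in a form
valid for all $d\geq2$.

Let $\M$ be the flat cylinder $(\R/2\pi\mathbb Z)^{d-1}\times[0,4]$, with
coordinates $(x,s)$, minus a small open ball centered on $\{s=3\}$. Let
$\Gamma_0$ be the boundary of the ball and $\Gamma_1=\{s=0\}\cup\{s=4\}$. Take
$\alpha=0$ on $\{s=0\}$ and $\alpha=1$ on $\{s=4\}$. For an integer $n\geq1$,
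define $\sigma=\sigma_n>0$ by $\sigma^4+\sigma^2=n^2$, and set
\[
u=\rho(s)\,e^{inx_1-\sigma^2s},\qquad
U=(u,\ i\sigma u,\ i\sigma u_{|\Gamma_1}),
\]
where $\rho$ is smooth, $\rho=1$ on $[0,1]$, and $\rho=0$ on $[2,4]$. On
$\Gamma_1$ one has $\dnu u=\sigma^2u$ and $\alpha u=0$. Thus
$(i\sigma-A)U=(0,-(\Delta+\sigma^2)u,0)$. This vector is supported in
$\{1\leq s\leq2\}$ and has norm $O(\sigma^2e^{-\sigma^2})$, whereas
$\|U\|_\HH\gtrsim\sigma$. Consequently,
\[
\|(i\sigma_n-A)^{-1}\|_{\mathcal L(\HH)}\gtrsim\sigma_n^{-1}e^{\sigma_n^2},
\qquad\sigma_n\to+\infty.
\]

\appendix
\section{Well-posedness}\label{app:wp}

For $F=(f_0,f_1,f_2)\in\HH$, the equation $AU=F$ means that $v=f_0$,
$w={f_0}_{|\Gamma_1}$, and
\[
(u,\phi)_V=-(f_1,\phi)_{L^2(\M)}-(f_2+\alpha f_0,\phi)_{L^2(\Gamma_1)},
\qquad\phi\in V.
\]
By the Riesz theorem it has a unique solution, and
$\|U\|_\HH\lesssim\|F\|_\HH$. So $A^{-1}$ is bounded, and $\eta-A$ is onto for
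small $\eta>0$. By \eqref{eq:dissipation}, $A$ is dissipative. On a Hilbert
space, an operator with these last two properties is densely defined and
generates a contraction semigroup
\cite[Chapter~1, Theorems~4.3 and~4.6]{Pazy}. The same argument applies to
$A_{int}$.

\end{document}
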